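# Hydrodynamics of the exclusion process with arbitrarily rough jump rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Kumar and Seppäläinen proved a hydrodynamic limit for TASEP with a positive speed function that has locally finitely many jumps. We remove both the regularity and the total asymmetry. For nearest-neighbour exclusion with bounded rates whose drift converges in measure, we give a necessary and sufficient condition for the hydrodynamic limit to exist, and we find all possible limits. The flux is $c(x)\rho(1-\rho)$ truncated at a lower semicontinuous capacity. The limit is the unique entropy solution and has a variational formula. For nonnegative drift we also prove a subsequential hydrodynamic limit with no convergence assumption on the rates.

## 1. Introduction and results

For each $n$, let $\eta^n$ be an exclusion process on $\mathbb Z$. A particle crosses bond $i=(i,i+1)$ to the right at rate $p^n_i$ and to the left at rate $q^n_i$, provided the target site is empty. The rates are uniformly bounded, so after a time change we assume $p^n_i+q^n_i\le1$. The *drift* is $c^n_i=p^n_i-q^n_i$. Let $J^n_i(t)$ be the net current across bond $i$, and put $f(\rho)=\rho(1-\rho)$.

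### 1.1 Earlier work

Smooth and continuous speed functions were treated in [CR, B98, R02]. Georgiou, Kumar and Seppäläinen [GKS] took $q^n_i=0$ and $p^n_i=c(i/n)$, where $c>0$ has locally finitely many discontinuities and $c(x)=\min\{c(x-),c(x+)\}$. They obtained a variational formula for the limit. For two-phase $c$ they identified it as the entropy solution of $\rho_t+(cf(\rho))_x=0$, and they left the general identification open.

Calder [Ca] and Ciech and Georgiou [CG] treated last-passage percolation with locally finitely many discontinuity curves. Butt, Georgiou and Scalas [BGS] recently proved the corresponding hydrodynamic limit for TASEP with height-dependent rates. For purely spatial rates they also proved Hamilton–Jacobi uniqueness and a maximal-current characterization. These results for discontinuous speed functions all use last-passage percolation and piecewise continuity.

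A single microscopic defect was treated in [S01, B04], and ergodic disorder in [S99, BGRS]. Bahadoran and Bodineau [BB] found the dilute limit of the flux of disordered TASEP under a hypothesis (H) on the disorder. They leave (H) unverified for Bernoulli disorder.

### 1.2 Entropy solutions

Call a Borel function $F:\mathbb R\times[0,1]\to\mathbb R$ *admissible* if each $F(x,\cdot)$ is 2-Lipschitz, vanishes at $0$ and $1$, and is concave or convex, and if the *capacities*
$$A^\pm(x)=\max_\rho\,(\pm F(x,\rho))$$
are lower semicontinuous. The sets $U^\pm=\{A^\pm>0\}$ are open and disjoint. For $j\ne0$ and $x$ in the open set $U_j=\{-A^-<j<A^+\}$, the equation $F(x,k)=j$ has exactly two roots $k_j^-(x)<k_j^+(x)$.

Given a measurable $\rho_0:\mathbb R\to[0,1]$, put $h_0(x)=\int_0^x(\frac12-\rho_0)$. A $[0,1]$-valued function $\rho$ is an *entropy solution* of $\rho_t+F(x,\rho)_x=0$ if $\rho=\frac12-h_x$ for a Lipschitz *height* $h$ with $h(\cdot,0)=h_0$, and:

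* **(E1)** $h_t=F(x,\rho)$ a.e.
* **(E2)** $-A^-(x)s\le h(x,t+s)-h(x,t)\le A^+(x)s$ for all $x$ and all $s,t\geq0$.
* **(E3)** For every $j\neq0$ and $k=k_j^\pm$, in distributions on $U_j\times(0,\infty)$,
$$\partial_t|\rho-k|+\partial_x\big[\operatorname{sgn}(\rho-k)(F(x,\rho)-j)\big]\le0 .$$

Condition (E3) localizes the adapted entropies of [AP]. Condition (E2) is a flux constraint as in [CoG, IM], imposed at every point.

*Reflection* means exchanging particles and holes. It swaps $p$ with $q$ and $A^+$ with $A^-$, and it replaces $h$ by $-h$ and $F$ by $-F(x,1-\rho)$.

**Theorem 1.1.** *For admissible $F$ there is at most one entropy solution with given $\rho_0$. For $x\notin U^-$ its height equals*
$$V(x,t)=\inf_w\Big\{h_0(w(0))+\int_0^tL(w,\dot w)\,ds\Big\},\qquad L(x,v)=\max_\rho\big\{F(x,\rho)_++(\tfrac12-\rho)v\big\},\tag{1}$$
*where $w$ ranges over continuous piecewise linear paths with $w(t)=x$. On $U^-$ the reflected formula holds.*

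### 1.3 Hydrodynamic limits

We say that *the hydrodynamic limit holds with flux $F$* if the following is true for every $\rho_0$. The entropy solution exists. Moreover, suppose that the initial states are independent of the clocks and that $n^{-1}\sum_{na<i\le nb}\eta^n_i(0)\to\int_a^b\rho_0$ a.s. for all $a<b$. Then a.s., locally uniformly in $(a,b,t)$,
$$\frac1nJ^n_{\lfloor na\rfloor}(nt)\to h(a,t)-h_0(a),\qquad \frac1n\sum_{na<i\le nb}\eta_i^n(nt)\to\int_a^b\rho(x,t)\,dx .$$

For an interval of bonds $B=\{l,\dots,r\}$ with $l<r$, consider the open system on the sites $l+1,\dots,r$ in which particles enter at rate $p_l$ and leave at rate $p_r$. Let $\kappa^+(B)$ be its long-time mean current. Let $\kappa^-(B)$ be the same quantity with $p$ and $q$ swapped. Write $\kappa_n^\pm(x,\delta)$ for these currents when the rates are those of $\eta^n$ and $B=\mathbb Z\cap n[x-\delta,x+\delta]$. We use two conditions:

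* **(D)** $c^n_{\lfloor nx\rfloor}\to c(x)$ in $L^1_{\rm loc}$.
* **(C)** For every $x$ and both signs,
$$\lim_{\delta\downarrow0}\liminf_n\kappa_n^\pm(x,\delta)=\lim_{\delta\downarrow0}\limsup_n\kappa^\pm_n(x,\delta)=:A^\pm(x).$$

Every subsequence has a further subsequence satisfying (C); see Section 3. Let $c_*(x)$ and $c^*(x)$ be the essential lower and upper limits of $c$ at $x$. After a change on a null set, $c$ is Borel and $c_*\le c\le c^*$ everywhere.

**Theorem 1.2.** *Assume (D).*

1. *If (C) holds, then the hydrodynamic limit holds with the admissible flux*
$$F(x,\rho)=\max\big\{-A^-(x),\ \min\{c(x)f(\rho),\,A^+(x)\}\big\}.\tag{2}$$
2. *If (C) fails, then the rescaled current fails to converge for some step initial condition.*
3. *The pairs $A^\pm$ that occur for a given $c$ are exactly the lower semicontinuous pairs with $0\le A^+\le(c_*)_+/4$ and $0\le A^-\le(c^*)_-/4$.*

**Corollary 1.3.** *Let $c:\mathbb R\to[-1,1]$ be measurable. Suppose that either*

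*(a) $c^n_i=n\int_{i/n}^{(i+1)/n}c$, or*

*(b) $c^n_i=c(i/n)$, where $c$ is a.e. continuous and $c_*\le c\le c^*$ everywhere.*

*Then, whatever the symmetric parts $\min(p^n_i,q^n_i)$ are, the hydrodynamic limit holds with flux (2), where $A^+=(c_*)_+/4$ and $A^-=(c^*)_-/4$.*

For $c\ge0$ this flux is $\min\{cf(\rho),c_*/4\}$. It equals $cf$ for a.e. $x$ exactly when $c=c_*$ a.e. Case (b) contains the limit theorem of [GKS] for bounded $c$, with their $v$ equal to $x/2-h$. It also supplies the entropy identification they left open.

The truncation can change the equation. Let $K$ be closed and nowhere dense with positive measure, and take $c=(1+\mathbf 1_K)/2$ in case (a). Formula (1) shows that $\rho\equiv\frac12$ is stationary, although it is not a weak solution of $\rho_t+(cf(\rho))_x=0$.

For nonnegative drift we can drop (D), at the cost of a flux that is not explicit.

**Theorem 1.4.** *Suppose only that $p^n_i\ge q^n_i$ for all $n,i$. Then every subsequence has a further subsequence along which the hydrodynamic limit holds with an admissible flux that is concave in $\rho$. Its capacities are given by (C).*

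Finally, we remove hypothesis (H) from the dilute limit theorem of [BB].

**Corollary 1.5.** *Let $Q$ be any law on $[r,1]$ with $r=\inf\operatorname{supp}Q\in(0,1)$. Let $f_\epsilon$ be the flux of TASEP with i.i.d. rates of law $(1-\epsilon)\delta_1+\epsilon Q$. Then $f_\epsilon\to\min\{f,r/4\}$ uniformly as $\epsilon\downarrow0$.*

We do not treat unbounded or height-dependent rates, nor the exact flat segment of $f_\epsilon$ studied in [BB].

The proofs do not use last-passage percolation. We show that the height follows the iterates of a deterministic monotone map, uniformly in the rates. An additive eigenvector of that map then provides a barrier across an arbitrary set of defects. The use of monotone limit semigroups is in the spirit of [R01].

## 2. Estimates uniform in the rates

Throughout, $C$ denotes an absolute constant. Let $\Lambda$ be $\mathbb Z$ or a finite interval $B$. A *profile* is a real function on $\Lambda$ with increments in $[-\frac12,\frac12]$, interpolated linearly.

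Each $i$ has a rate-one Poisson clock with independent uniform marks in $[0,1]$. A mark below $p_i$ *raises* the profile at $i$, and a mark above $1-q_i$ *lowers* it. The two updates are
$$\phi(i)\leftarrow\min\{\phi(i-1),\phi(i+1)\}+\tfrac12,\qquad \phi(i)\leftarrow\max\{\phi(i-1),\phi(i+1)\}-\tfrac12 .$$
At an endpoint of $B$, raising uses the only neighbour and lowering is suppressed. Let $\Phi_{s,t}$ be the resulting random map, and put $\Phi_t=\Phi_{0,t}$ and $P_t\phi=\mathbb E\Phi_t\phi$. We write $P^B_t$ when $\Lambda=B$.

A *lattice profile* on $\mathbb Z$ has $\phi(0)\in\mathbb Z$ and $\phi(i)-\phi(i-1)=\frac12-\eta_i$ with $\eta_i\in\{0,1\}$. On such profiles the dynamics is the exclusion process, and $J_i(t)=\Phi_t\phi(i)-\phi(i)$. On $B$ the same encoding gives the open system.

Both updates are monotone and commute with adding constants. They move $\phi(i)$ by at most 1, upwards and downwards respectively. Thus $|\Phi_{s,t}\phi(x)-\phi(x)|\le N_x(s,t]$, the number of rings at $x$. Checking one update gives the following.

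**Comparison.** If $\Lambda'\subset\Lambda$, and $\phi\le\tilde\phi$, $p\le\tilde p$, $q\ge\tilde q$ on $\Lambda'$, then the evolution of $\phi$ on $\Lambda$ stays below the evolution of $\tilde\phi$ on $\Lambda'$ with rates $\tilde p,\tilde q$.

Explore backwards in time from $(x,t)$ to time $s$. Start with the interval $\{x\}$, and extend it by one site past an endpoint whenever that endpoint rings. Call the result $D_{s,t}(x)$. Each endpoint moves by at most a Poisson$(t-s)$ amount. The value $\Phi_{s,t}\phi(x)$ depends only on the data in this interval, so
$$\Phi_{s,t}\phi(x)-\Phi_{s,t}\psi(x)\le\max_{D_{s,t}(x)}(\phi-\psi).\tag{3}$$

Suppose the three inequalities in the comparison hold only on the window $[x-2t,x+2t]$, and this window lies in the interior of both domains. Then
$$P_t\phi(x)\le\tilde P_t\tilde\phi(x)+C.\tag{4}$$
Indeed, $D_{0,t}(x)$ leaves the window with probability at most $2e^{-t/3}$, and on that event the difference is at most $2N_x(0,t]$.

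**Lemma 2.1.** *There are $\varepsilon_T\to0$ such that, for all integers $T\ge2$ and $k\geq1$,*
$$|P_{kT}\phi-(P_T)^k\phi|\le kT\varepsilon_T .$$
*For each $\epsilon>0$ we also have $\mathbb P(|\Phi_t\phi(x)-P_t\phi(x)|>\epsilon t)\le C_\epsilon e^{-t/C_\epsilon}$. Both bounds are uniform in $\Lambda$, the rates, $\phi$ and $x$.*

*Proof.* Write $X=\Phi_T\phi(x)-P_T\phi(x)=\sum_{m=1}^T\Delta_m$ as a sum of martingale differences for the time filtration $\mathcal F_m$. By (3), erasing the rings in $(m-1,m]$ changes $\Phi_T\phi(x)$ by at most
$$Z_m=\max_{y\in D_{m,T}(x)}N_y(m-1,m].$$
The value after erasure does not depend on those rings, and $Z_m$ is independent of $\mathcal F_{m-1}$. Hence $|\Delta_m|\le\mathbb E[Z_m|\mathcal F_m]+\mathbb EZ_m$.

The interval $D_{m,T}(x)$ is independent of the rings counted in $Z_m$, so $\mathbb Ee^{Z_m}\le CT$. With $b=2\log(CT)$, Jensen's inequality gives $\mathbb E[e^{|\Delta_m|/b}|\mathcal F_{m-1}]\le e$. Now use $e^{\lambda y}\le1+\lambda y+\lambda^2e^{|y|}$ with $\lambda=\pm T^{-1/2}$. This yields $\mathbb Ee^{\pm2\theta X}\le e^e$ for $\theta=1/(2b\sqrt T)$. By Cauchy–Schwarz,
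$$\mathbb E\big[|D_{0,T}(x)|\,e^{\pm\theta X}\big]\le CT.\tag{5}$$

Let $\phi_k=(P_T)^k\phi$, $e_k=\Phi_{kT}\phi-\phi_k$ and $X_k=\Phi_{(k-1)T,kT}\phi_{k-1}-\phi_k$. By (3),
$$\pm e_k(x)\le\pm X_k(x)+\max_{y\in D_{(k-1)T,kT}(x)}(\pm e_{k-1}(y)).$$
Exponentiate and bound the maximum by a sum. Independence of the time intervals and (5) give $\sup_x\mathbb Ee^{\pm\theta e_k(x)}\le(CT)^k$.

The first claim follows from Jensen's inequality, with $\varepsilon_T=\log(CT)/(\theta T)$. Markov's inequality gives $\mathbb P(|e_k(x)|>2kT\varepsilon_T)\le2(CT)^{-k}$. For the second claim, fix $T$ with $6\varepsilon_T<\epsilon$, take $k=\lfloor t/T\rfloor$, and bound the remaining time by a Poisson tail. ∎

## 3. Limit semigroups and capacities

Let $\mathcal L$ be the set of $\frac12$-Lipschitz functions on $\mathbb R$. Write $\phi_n\rightsquigarrow\phi$ if $n^{-1}\phi_n(n\,\cdot)\to\phi$ locally uniformly. Let $P^n_t$ be the mean map for the rates of $\eta^n$.

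**Lemma 3.1.** *Every subsequence has a further subsequence and a semigroup $S_t:\mathcal L\to\mathcal L$ such that $P^n_{t_n}\phi_n\rightsquigarrow S_t\phi$ whenever $\phi_n\rightsquigarrow\phi$ and $t_n/n\to t$. It satisfies $|S_t\phi-S_s\phi|\le|t-s|$ and:*

* **(S1)** *$S_t\phi(x)-S_t\psi(x)\le\max_{[x-2t,x+2t]}(\phi-\psi)$.*
* **(S2)** *If $\phi-\psi$ is nondecreasing, then so is $S_t\phi-S_t\psi$.*

*Proof.* The rescaled means are uniformly Lipschitz in space and time. Apply Arzelà–Ascoli and a diagonal argument to a countable dense subset of $\mathcal L$. Estimate (4) extends the convergence to all data and gives (S1).

Lemma 2.1 with $T=\lfloor ns\rfloor$ gives $S_{ks}=(S_s)^k$. The semigroup property follows by continuity. Finally, after an update at $i$, the new value of $(\phi-\psi)(i)$ lies between the values at $i-1$ and $i+1$. This gives (S2). ∎

We call such an $S$ a *limit semigroup*.

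**Lemma 3.2.** *Let $a\in[0,1]$, and suppose $|p_i-q_i-a|\le\epsilon$ for $|i-x|\le2T$. For every profile $\phi$ on $\mathbb Z$ and every $t\le T$,*
$$P_t\phi(x)=\min_{|u|\le1/2}\big\{\phi(x-2aut)+at(\tfrac14+u^2)\big\}+o(T).$$
*The error is uniform in all other data as $T\to\infty$ and $\epsilon\to0$.*

*Proof.* First suppose that the drift is a constant $a\in[-1,1]$ on all of $\mathbb Z$. The generator is the sum of a stirring generator and a homogeneous totally asymmetric one. Both preserve Bernoulli product measures. At density $\frac12-u$ the mean current is $a(\frac14-u^2)$.

Compare the corresponding random profile with the line $\ell_u(y)=uy$, matching their values at $x$. By (3) and Doob's inequality,
$$|P_t\ell_u-\ell_u-at(\tfrac14-u^2)|\le C\sqrt t.\tag{6}$$

If the lemma fails, take a sequence of counterexamples and regard $T$ as the scaling parameter $n$. By (4) we may assume that the drift bound holds on all of $\mathbb Z$. Normalize $x=0$ and $\phi(0)=0$. Pass to a subsequence along which $a$, $t/n$ and the rescaled $\phi$ converge and a limit semigroup $S$ exists.

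Moving $(p_i,q_i)$ towards $(1,0)$ or $(0,1)$ produces upper and lower comparison systems with constant drift. Thus (6) gives $S_t\ell_u=\ell_u+at(\frac14-u^2)$.

Let $h(y,t)=S_t\phi(y)$, and let a $C^1$ function $w$ touch $h$ from above at $(y,t)$, with $t>0$. Put $u=w_x(y,t)\in[-\frac12,\frac12]$. For $|z-y|\le2s$,
$$h(z,t-s)\le h(y,t)-sw_t(y,t)+u(z-y)+o(s).$$
Applying $S_s$ and (S1) gives $w_t\le a(\frac14-w_x^2)$ at $(y,t)$. Touching from below gives the reverse inequality.

So $h$ is a Lipschitz viscosity solution of $h_t=a(\frac14-h_x^2)$. Such a solution is unique and is given by the Hopf–Lax formula [BE]. It equals $\min_z\{\phi(z)+at/4+(y-z)^2/(4at)\}$ for $a>0$, and it equals $\phi$ for $a=0$. The minimum is attained with $|y-z|\le at$. This contradicts the choice of counterexamples. ∎

**Lemma 3.3.** *Write $\kappa=\kappa^+(B)$.*

*(a) The current $\kappa\in[0,1]$ exists and is nonincreasing in $B$. For every profile, $|P^B_t\phi-\phi-\kappa t|\le|B|$.*

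*(b) Let $a\in[0,1]$. If all drifts in $B$ are at least $a$, then $\kappa\ge a/4$. If $R$ consecutive drifts in $B$ are at most $a$, then $\kappa\le a/4+o(1)$, uniformly as $R\to\infty$.*

*(c) For each $T$ there is a profile $\chi$ on $B$ with $\sup_{t\le T}\max_B|P^B_t\chi-\chi-\kappa t|=o(T)$, uniformly in $B$ and the rates.*

*Proof.* (a) Fix $x\in B$. Let $M(t)$ and $m(t)$ be the supremum and infimum over $\phi$ of $P_t^B\phi(x)-\phi(x)$. By the Markov property, $M$ is subadditive and $m$ is superadditive. By (3), $M-m\le|B|$. Hence they have a common growth rate $\kappa$, and $m(t)\le\kappa t\le M(t)$. This rate does not depend on $x$, since profiles are Lipschitz. It is nonnegative, since endpoints are never lowered. Comparison gives the monotonicity in $B$.

(b) For the lower bound, compare with a system of constant drift $a$ on $\mathbb Z$ started from Bernoulli$(\frac12)$. For the upper bound, take $x$ at the centre of the run and $T=\lfloor R/5\rfloor$. Then (4) and Lemma 3.2 with $u=0$ give $\kappa T\le M(T)\le aT/4+o(T)$.

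(c) Let $\tau=\lceil\sqrt T\rceil$. The map $\phi\mapsto P^B_\tau\phi-P^B_\tau\phi(l)$ is a continuous self-map of the compact convex set of profiles vanishing at $l$. Brouwer's theorem gives $\chi$ and $\lambda$ with $P_\tau^B\chi=\chi+\lambda$. By Lemma 2.1,
$$|P^B_{k\tau}\chi-\chi-k\lambda|\le k\tau\varepsilon_\tau .$$
Letting $k\to\infty$ gives $|\lambda-\kappa\tau|\le\tau\varepsilon_\tau$. So the error in (c) is at most $2T\varepsilon_\tau+2\tau$. ∎

Along a diagonal subsequence, $\kappa^\pm(\mathbb Z\cap nI)$ converges for every closed interval $I$ with rational endpoints. Monotonicity in $B$ then gives (C). The same monotonicity shows that the functions $A^\pm$ in (C) are lower semicontinuous.

Under (C), comparison and Lemma 3.3(a) give $S_t\phi(x)-\phi(x)\le A^+(x)t+2\delta$ for every $\delta>0$. Together with reflection, this proves:

* **(S3)** $-A^-(x)t\le S_t\phi(x)-\phi(x)\le A^+(x)t$.

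## 4. Proof of Theorem 1.1

From now on put $H(x,u)=F(x,\frac12-u)$, extended by zero for $|u|>\frac12$. For $j>0$ and $x\in U_j$ write
$$\{u:H(x,u)\ge j\}=[u_j^-(x),u_j^+(x)].$$
Let $h$ be the height of an entropy solution.

**Step 1: $h\le V$.** Along any line segment, the increment of $h$ is at most $\int L(w,\dot w)$. For velocity zero this is (E2), because $L(x,0)=A^+(x)$. For velocity $v\ne0$, use $h_t+vh_x\le L(x,v)$ a.e. By Fubini's theorem the claim holds for almost every time translate of the segment. The cost is the same for all translates, so continuity of $h$ gives the claim for all of them.

**Step 2: properties of $V$.** We have $|v|/2\le L(x,v)\le|v|/2+1$. Replace the last $\delta$ units of time of a path ending at $y$ by a segment ending at $x$. This gives $V(x,t)\le V(y,t)+|x-y|/2+\delta$, so $V(\cdot,t)\in\mathcal L$. Splitting and concatenating paths now gives
$$0\le V(x,t+s)-V(x,t)\le A^+(x)s .$$
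In particular $V$ is Lipschitz, and $V=h_0$ outside $U^+$.

Suppose $V$ is differentiable at $(x,t)$ and $x$ is a Lebesgue point of $L(\cdot,v)$ for every rational $v\neq0$. Appending a short segment gives $V_t+vV_x\le L(x,v)$. Concave duality yields $V_t\le H(x,V_x)$ a.e. on $U^+\times(0,\infty)$.

**Step 3: comparison with a tent.** Let $j>0$, $t_1>0$ and $[x_0-2\delta,x_0+2\delta]\subset U_j$. Let $\psi$ be Lipschitz with slope $u_j^+$ to the left of $x_0$ and slope $u^-_j$ to the right. We claim that
$$h(\cdot,t_1)\ge\psi\ \text{ on }[x_0-2\delta,x_0+2\delta]\quad\Longrightarrow\quad h(x_0,t_1+\delta)\ge\psi(x_0)+j\delta.\tag{7}$$

Condition (E3) says that $\partial_t|h_x-u_j^\pm|+\partial_xQ^\pm\le0$, where $Q^\pm=-\operatorname{sgn}(h_x-u_j^\pm)(h_t-j)$. By (E1), $Q^+-Q^-=2(h_t-j)_+\ge0$.

Multiply the $+$ inequality by $1-\zeta(x)$ and the $-$ inequality by $\zeta(x)$, where $\zeta$ increases smoothly from 0 to 1. Moving the weights inside the derivatives puts $\zeta'(Q^--Q^+)\le0$ on the right side. Let $\zeta\to\mathbf 1_{x>x_0}$. For $g=h-\psi-j(t-t_1)$ we obtain
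$$\partial_t|g_x|-\partial_x(\operatorname{sgn}(g_x)\,g_t)\le0 .$$
Also $|g_t|=|H(x,h_x)-H(x,\psi')|\le2|g_x|$.

Test the inequality with $g_-\theta\,\mathbf 1_{t\ge t_1}$, where $\theta=e^{-t}\big(2(t_1+\delta-t)-|x-x_0|\big)_+$. This test function is Lipschitz, because $g_-=0$ on the base of its triangular support. The terms in which $g_-$ is differentiated cancel. What remains is
$$0\le\iint_{t>t_1} g_-|g_x|\,(\theta_t+2|\theta_x|)=-\iint_{t>t_1} g_-|g_x|\,\theta .$$
Hence $g_-g_x=0$, and so also $g_-g_t=0$, a.e. in the triangle. Therefore $g_-^2$ is constant there, and the constant is zero. This proves (7).

**Step 4: $V\le h$ on $U^+$.** For $\epsilon>0$ put
$$V^\epsilon(x,t)=\frac1\epsilon\int_0^\epsilon V(x,t+s)\,ds,\qquad Y=V^\epsilon-\epsilon(1+|x|+3t+t^2).$$
The derivative $Y_t$ is continuous. By Step 2, Jensen's inequality and the Lipschitz bound on $H$, for every $t$ we have
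$$Y_t+\epsilon<A^+\ \text{ on }U^+,\qquad Y_t+\epsilon\le H(x,Y_x)\ \text{ for a.e. }x\in U^+.\tag{8}$$

Suppose $m=\sup_{U^+\times[0,\infty)}(Y-h)>0$. The difference $Y-h$ tends to $-\infty$ at infinity. It is negative at $t=0$. It is also negative on $\partial U^+$, where $A^\pm=0$ and $V=h=h_0$. So $m$ is attained at some $x_0\in U^+$ and $t_0>0$.

Since $h(x_0,\cdot)$ is nondecreasing, $Y_t(x_0,t_0)\ge0$. Put $j=Y_t(x_0,t_0)+\epsilon/2>0$. By (8) and continuity of $Y_t$, for small $\delta$ the interval $[x_0-2\delta,x_0+2\delta]$ lies in $U_j$, and on it
$$u_j^-\le Y_x(\cdot,t_0-\delta)\le u_j^+\quad\text{a.e.}$$
On this interval, $h(\cdot,t_0-\delta)\ge Y(\cdot,t_0-\delta)-m\ge\psi$, where $\psi$ is the tent with $\psi(x_0)=Y(x_0,t_0-\delta)-m$. By (7),
$$Y(x_0,t_0)-Y(x_0,t_0-\delta)\ge j\delta .$$
Letting $\delta\to0$ contradicts the definition of $j$. Thus $Y\le h$, and $\epsilon\to0$ gives $V\le h$ on $U^+$.

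Outside $U^+\cup U^-$ we have $h=h_0=V$. Reflection handles $U^-$. ∎

## 5. A criterion for the hydrodynamic limit

Fix a limit semigroup $S$ and an open interval $I$. Say that $\phi\in\mathcal L$ *grows at rate at least $j$ on $I$* if
$$S_t\phi(x)\ge\phi(x)+jt\quad\text{whenever }[x-2t,x+2t]\subset I .$$
Define *at most $j$* in the same way. Both properties are local: if one holds near each point of $I$, then iterating short time steps with (S1) shows that it holds on $I$.

Consider the following property, for all $j>0$ and all open intervals $I\subset U_j$.

* **(S4a)** If $u_j^-\le\phi'\le u_j^+$ a.e. on $I$, then $\phi$ grows at rate at least $j$ on $I$.
* **(S4b)** If $\phi'\ge u_j^+$ a.e. on $I$, or $\phi'\le u_j^-$ a.e. on $I$, then $\phi$ grows at rate at most $j$ on $I$.

**Proposition 5.1.** *Assume (C), and let $F$ be admissible with capacities $A^\pm$. Suppose that (S4) and its reflection hold for every limit semigroup. Then the hydrodynamic limit holds with flux $F$.*

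*Proof.* **The equation.** We first show that, for $x$ outside a fixed null set and any $\phi\in\mathcal L$ differentiable at $x$,
$$\lim_{s\downarrow0}\frac{S_s\phi(x)-\phi(x)}s=H(x,\phi'(x)).\tag{9}$$
By (S3) and reflection it suffices to treat $x\in U^+$. Let $x$ be a Lebesgue point of $u_j^\pm$ for all rational $j\in(0,A^+(x))$, and put $u=\phi'(x)$. By (S1), we may replace $\phi$ by any element of $\mathcal L$ with derivative $u$ at $x$.

If $j$ is rational and $0<j<H(x,u)$, choose the slope near $x$ to be the projection of $u$ onto $[u_j^-,u^+_j]$. Then (S4a) bounds the lower limit in (9) below by $j$.

If $j$ is rational and $H(x,u)<j<A^+(x)$, then $u>u_j^+(x)$ or $u<u_j^-(x)$. Choose the slope $\max(u,u_j^+)$ or $\min(u,u_j^-)$ accordingly. Then (S4b) bounds the upper limit above by $j$.

When $H(x,u)$ equals $0$ or $A^+(x)$, the missing bound is (S3). This proves (9). Hence $h(x,t)=S_th_0(x)$ satisfies (E1), and (S3) gives (E2).

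**The entropy inequalities.** We use the ordering argument of Crandall and Majda [CM]. Let $j>0$, and let $\psi\in\mathcal L$ have slope $u_j^+$ on an interval $I\subset U_j$. The case of $u_j^-$ is identical. Take $0\le\theta\in C_c^\infty(I)$ and put
$$E(t)=\int\theta\,|h_x(\cdot,t)-\psi'| .$$
By (S4), $S_s\psi=\psi+js$ near the support of $\theta$ for small $s$.

Let $\overline\phi$ and $\underline\phi$ have slopes $\max(h_x(\cdot,t),\psi')$ and $\min(h_x(\cdot,t),\psi')$. By (S2), $|h_x(\cdot,t+s)-\psi'|\le(S_s\overline\phi-S_s\underline\phi)'$ on the support of $\theta$. Integrating by parts,
$$E(t+s)-E(t)\le-\int\theta'\big[(S_s\overline\phi-\overline\phi)-(S_s\underline\phi-\underline\phi)\big].$$
Thus $E(t)-2\|\theta'\|_1t$ is nonincreasing, so the distributional derivative of $E$ is at most its a.e. derivative. By (9) and dominated convergence, the latter is at most
$$-\int\theta'\operatorname{sgn}(h_x-\psi')\,(H(x,h_x)-j).$$
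This is (E3) for product test functions, and the general case follows by approximation. Reflection handles $j<0$.

**Convergence.** By Theorem 1.1, all limit semigroups coincide. So the rescaled means converge along the whole sequence. The initial heights, normalized to vanish at 0, a.s. satisfy $\phi_n\rightsquigarrow h_0$. Apply Lemma 2.1 conditionally on the initial state, and then Borel–Cantelli. This gives a.s. convergence of the rescaled heights at all rational $(x,t)$.

Heights are Lipschitz in space. At each rational $x$ and for rational $s<t$, their oscillation over $[ns,nt]$ is at most $N_{\lfloor nx\rfloor}(ns,nt]$, which is a.s. at most $2n(t-s)$ for large $n$. Hence the convergence is locally uniform. Currents and particle numbers are read off from height differences. ∎

## 6. Proof of Theorem 1.2 and the corollaries

### 6.1 The capacity bound

By (D) and continuity of translations in $L^1$, for each fixed $R$,
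$$\max_{|k|\le R}|c^n_{\lfloor nx\rfloor+k}-c(x)|\to0\quad\text{in }L^1_{\rm loc}.\tag{10}$$
If $a>c_*(x)_+$, then $\{c<a\}$ has positive measure in every neighbourhood of $x$. By (10), for large $n$ the corresponding bonds contain $R$ consecutive drifts below $a$. Lemma 3.3(b) gives
$$\limsup_n\kappa_n^+(x,\delta)\le c_*(x)_+/4\quad\text{for all }\delta>0.\tag{11}$$
This and its reflection give the bounds in part 3. In particular, $A^+(x)>0$ implies $A^-(x)=0$ and $c(x)\ge4A^+(x)$. Hence (2) is admissible with capacities $A^\pm$.

### 6.2 Barriers across the defects: proof of part 1

We verify (S4); the reflected statement has the same proof. Fix $j>0$, $x_0\in U_j$ and $j'\in(j,A^+(x_0))$. Choose $\delta$ with $\liminf_n\kappa_n^+(x_0,2\delta)>j'$. By locality we may assume $I\subset(x_0-\delta,x_0+\delta)$.

On $I$ we have $A^+>j'$, and hence $c>4j'$. Moreover
$$u_j^\pm(x)=\pm\sigma(c(x)),\qquad\sigma(a)=\sqrt{\tfrac14-j/a}.$$
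On $[4j',1]$ the function $\sigma$ is uniformly continuous and bounded away from zero.

Partition $\mathbb Z$ into blocks of length $T=T_n$. Call a block *good* if the drifts on it and on the six blocks to each side are at least $4j'$ and differ from each other by at most $\epsilon_n$. Otherwise call it *bad*. By (10), we can let $T_n\to\infty$ and $\epsilon_n\to0$ so slowly that $T_n=o(n)$ and the bad blocks cover $o(n)$ sites of $nI$.

Take $\chi$ from Lemma 3.3(c) for $B=\mathbb Z\cap n[x_0-2\delta,x_0+2\delta]$, extended to $\mathbb Z$ by constants. By (4),
$$P^n_t\chi(z)\ge\chi(z)+jt-o(T)\qquad\text{for }t\le T,\ \operatorname{dist}(z,nI)\le2T.\tag{12}$$

Let $\phi$ be as in (S4a), or as in (S4b) with $\phi'\ge u_j^+$. The case $\phi'\le u_j^-$ is symmetric. Start with the profile $n\phi(\cdot/n)$, and let $g_i$ be its increment from $i$ to $i+1$. In the blocks within distance $2T$ of $nI$, replace $g_i$ as follows.

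| | $i$ in a good block | $i$ in a bad block |
|---|---|---|
| (S4a) | projection of $g_i$ onto $[-\sigma(c_i^n),\sigma(c^n_i)]$ | $\chi(i+1)-\chi(i)$ |
| (S4b) | $\max\{g_i,\sigma(c_i^n)\}$ | $1/2$ |

Call the result $\phi_n$, with $\phi_n(0)=n\phi(0)$. On $I$ we have $g_{\lfloor nx\rfloor}\to\phi'(x)$ and $c^n_{\lfloor nx\rfloor}\to c(x)$ in measure. So the total change in the increments is $o(n)$, and $\phi_n\rightsquigarrow\phi$.

**Claim.** Uniformly for sites $x\in nI$, the difference $P^n_T\phi_n(x)-\phi_n(x)$ is at least $jT-o(T)$ in case (S4a), and at most $jT+o(T)$ in case (S4b).

Suppose first that the window $[x-2T,x+2T]$ meets only bad blocks. In case (S4a), $\phi_n-\chi$ is constant on the window, so (4) and (12) apply. In case (S4b), $\phi_n$ agrees on the window with a line of slope $\frac12$. No update changes such a line, so (4) applies.

Otherwise put $a=c^n_x\geq4j'$ and $\sigma=\sigma(a)$. All drifts on $[x-4T,x+4T]$ are within $\epsilon_n$ of $a$. So Lemma 3.2 applies at every site of the window.

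In case (S4b), all slopes in the window are at least $\sigma-o(1)$. Choosing $u=\sigma$ in Lemma 3.2 bounds the growth by $aT(\frac14-\sigma^2)+o(T)=jT+o(T)$.

In case (S4a), combine (12) with Lemma 3.2 for $u=\pm\sigma$. For sites $z$ in the window and $t\le T$,
$$\chi(z)-\chi(z\mp2a\sigma t)\le at(\tfrac14+\sigma^2)-jt+o(T)=\sigma\cdot2a\sigma t+o(T).$$
Since $a\sigma$ is bounded below, a bounded number of such steps gives
$$|\chi(z)-\chi(y)|\le\sigma|z-y|+o(T)$$
throughout the window. The same estimate holds for $\phi_n$ on the part of each block inside the window, whether the block is good or bad. The window meets at most five blocks, so the estimate holds for $\phi_n$ on the whole window. Lemma 3.2 now bounds the growth below by
$$aT\min_u\big(\tfrac14+u^2-2\sigma|u|\big)-o(T)=jT-o(T).$$
This proves the claim.

By induction using (4), in case (S4a),
$$(P^n_T)^k\phi_n(x)\ge\phi_n(x)+k\,(jT-o(T)-C)\quad\text{whenever }[x-2kT,x+2kT]\subset nI .$$
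Take $k=\lfloor nt/T\rfloor$, apply Lemma 2.1 and divide by $n$. This proves (S4a). Reversing the inequalities proves (S4b). Proposition 5.1 gives part 1.

### 6.3 Proof of parts 2 and 3

Let $W_y(x)=|x-y|/2$, the height of the step initial condition at $y$. Along any subsequence satisfying (C),
$$A^+(y)=\lim_{t\downarrow0}t^{-1}\big(S_tW_y(y)\big)_+.\tag{13}$$
The upper bound is (S3). The lower bound follows from (S4a), since $W_y$ dominates every element of $\mathcal L$ that vanishes at $y$.

Suppose (C) fails at $y$, say for the sign $+$. Then there are $a<b$ and $\delta_0$ such that $\liminf_n\kappa_n^+(y,\delta)<a$ for all $\delta$, while $\limsup_n\kappa^+_n(y,\delta_0)>b$. Choose one subsequence with $\kappa^+_{n_k}(y,1/k)<a$ and another with $\kappa_n^+(y,\delta_0)>b$. Refine both so that they satisfy (C). Their capacities at $y$ are at most $a$ and at least $b$ respectively. By (13), their limiting currents differ for small $t$. This proves part 2.

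For part 3 it remains to realize a given pair $A^\pm$. Start with the cell averages $\bar c_i$ of Corollary 1.3(a), and let $m=\lfloor n^{1/3}\rfloor$. For each $k\in\mathbb Z$ put
$$a_k^\pm=4\inf_{|y-k/m|\le1/m}A^\pm(y).$$
Replace $\bar c_i$ by $\min(\bar c_i,a_k^+)$ on the $m$ bonds starting at $\lfloor kn/m\rfloor$, and by $\max(\bar c_i,-a_k^-)$ on the next $m$ bonds. Let $p^n_i$ and $q^n_i$ be the positive and negative parts of the result.

A vanishing fraction of bonds has changed, so (D) holds. Within distance $o(n)$ of $nx$ there are $m$ consecutive drifts that are at most $4A^+(x)$. If $0<j<A^+(x)$, then $c\ge4A^+>4j$ near $x$, so for large $n$ all drifts in a fixed macroscopic neighbourhood are at least $4j$. Lemma 3.3(b) and reflection give (C) with the prescribed pair. ∎

### 6.4 The corollaries

*Proof of Corollary 1.3.* Condition (D) holds in both cases. If $0<a<c_*(x)$, then for large $n$ all drifts in a fixed macroscopic neighbourhood of $x$ are at least $a$. Lemma 3.3(b) and (11) give (C) with $A^+=(c_*)_+/4$. Reflection gives $A^-$. ∎

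*Proof of Corollary 1.5.* Fix $\rho$ and a configuration of asymptotic density $\rho$ in both directions. By [S99], for almost every environment $J_0(t)/t\to f_\epsilon(\rho)$ in probability, and $f_\epsilon$ is concave. Domination by a Poisson variable gives convergence in mean.

Let $\epsilon_k\downarrow0$, and fix a typical environment for each $k$. By the ergodic theorem we can choose $n_k\uparrow\infty$ so that:

* $|\mathbb EJ_0(n_k)/n_k-f_{\epsilon_k}(\rho)|\le1/k$;
* for each integer $1\le m\le k$, at most a fraction $2\epsilon_k$ of the rates in $[-mn_k,mn_k]$ differ from 1;
* every subinterval of $[-kn_k,kn_k]$ of length $n_k/k$ contains $k$ consecutive rates at most $r+1/k$.

Along $n_k$, condition (D) holds with $c=1$. Lemma 3.3(b) gives (C) with $A^+=r/4$ and $A^-=0$. Constants are entropy solutions for this flux, so $f_{\epsilon_k}(\rho)\to\min\{f(\rho),r/4\}$. The functions $f_\epsilon$ are concave and, by comparison, lie between $0$ and $f$. They are therefore 1-Lipschitz, and the convergence is uniform. ∎

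## 7. Proof of Theorem 1.4

Assume $p_i\ge q_i$ for all $i$. The envelope identity of TASEP survives with an error that is uniform in the rates. The proof uses a label process on second-class particles, an idea from [BS].

**Lemma 7.1.** *If $\phi,\psi$ are lattice profiles and $\phi-\psi$ is nondecreasing, then*
$$0\le\mathbb E\big[\Phi_t\phi\wedge\Phi_t\psi-\Phi_t(\phi\wedge\psi)\big](x)\le\sqrt t/2 .$$

*Proof.* The lower bound is monotonicity. The function $d_t=\Phi_t\phi-\Phi_t\psi$ is integer valued, with increments 0 or 1. We maintain the identity
$$\Phi_t(\phi\wedge\psi)=\tfrac12(\Phi_t\phi+\Phi_t\psi)+G_t(d_t),\qquad G_0(k)=-|k|/2,$$
where $G_t$ has increments $\pm\frac12$.

Consider a ring at $i$. If $d(i+1)-d(i-1)\le1$, then on $\{i-1,i,i+1\}$ the left side differs by a constant from one of the two profiles. The identity persists with $G$ unchanged. Otherwise $d$ takes values $k-1,k,k+1$ on these sites. The two profiles then have slopes $\frac12$ and $-\frac12$ there and do not move, and the update acts on $G$ at $k$.

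Rings of the second kind do not affect the pair $(\Phi\phi,\Phi\psi)$. We may therefore generate them from an independent copy of the clocks. Conditionally on the path of the pair, $G(k)$ is raised and lowered at given rates $a_k(s)\ge b_k(s)$, with $b_k\le\frac12$.

The raising and lowering increments sum to the discrete Laplacian $\Delta G(k)$. So the conditional mean $g$ of $G$ satisfies $\partial_sg\ge b_k\Delta g$.

Let $X$ be a rate-one simple symmetric random walk, and put $w_s(k)=-\frac12\mathbb E|k+X_s|$. This function is concave in $k$, so $\partial_sw=\frac12\Delta w\le b_k\Delta w$. The difference $g-w$ is initially zero and is bounded on bounded time intervals. The maximum principle gives
$$g_t(k)\ge w_t(k)\ge-|k|/2-\sqrt t/2 .$$
Set $k=d_t(x)$ and take expectations. ∎

Pass to a subsequence along which (C) holds and a limit semigroup $S$ exists. Lemma 3.3(b) gives $A^-=0$ and $A:=A^+\le\frac14$. Put $U_j=\{A>j\}$ for $j>0$. We construct an admissible flux satisfying (S4).

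**Step 1: an envelope formula.** For $y_1<\dots<y_N$, the function $\min_{k<N}(b_k+W_{y_k})-(b_N+W_{y_N})$ is nondecreasing. Apply Lemma 7.1 to lattice approximations, and use the concentration in Lemma 2.1. Induction on $N$ shows that $S_t$ commutes with finite minima of such wedges.

Approximate $\phi$ on $[x-2t,x+2t]$ by these minima and use (S1). With $\Gamma_t(y,x)=S_tW_y(x)$, we obtain
$$S_t\phi(x)=\min_{|y-x|\le2t}\{\phi(y)+\Gamma_t(y,x)\}.\tag{14}$$
In particular $S_t$ is concave in $\phi$.

Let $K_j(I)$ be the set of $\phi\in\mathcal L$ that grow at rate at least $j$ on $I$. These sets are closed, invariant under adding constants, and decreasing in $j$. Also $K_0(I)=\mathcal L$, and for $\lambda\in[0,1]$,
$$\lambda K_{j_1}(I)+(1-\lambda)K_{j_2}(I)\subset K_{\lambda j_1+(1-\lambda)j_2}(I).\tag{15}$$

**Step 2: gluing.** Let $\phi,\psi\in K_j(I)$ agree at $z\in I$. Let $\omega$ equal $\phi$ to the left of $z$ and $\psi$ to the right. We show that $\omega\in K_j(I)$.

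Suppose $[x-2t,x+2t]\subset I$, and put $s=t/N$. Iterating (14) gives points $y_0,\dots,y_N=x$, with steps at most $2s$, such that
$$S_t\omega(x)=\omega(y_0)+\sum_k\Gamma_s(y_{k-1},y_k).$$
Each summand is at least $\phi(y_k)-\phi(y_{k-1})+js$, and the same holds with $\psi$.

If $y_0$ and $x$ lie on the same side of $z$, telescope with the function for that side. Otherwise switch functions at some $y_k$ within $2s$ of $z$, which costs at most $2s$. In both cases $S_t\omega(x)\ge\omega(x)+jt-2s$. Let $N\to\infty$.

**Step 3: the flux.** Every point of $U_j$ lies in a bounded open interval $I$ with $K_j(I)\ne\emptyset$. To see this, take a subsequential scaling limit of the normalized profiles in Lemma 3.3(c), with $T$ proportional to $n$, and use (4).

Choose $\psi^+$ and $\psi^-$ in $K_j(I)$ with the largest and smallest total increment over $I$, and put $u_j^\pm=(\psi^\pm)'$. For every open interval $I'\subset I$,
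$$\phi\in K_j(I')\iff u_j^-\le\phi'\le u_j^+\ \text{ a.e. on }I'.\tag{16}$$
For the forward implication, glue the increments of $\phi$ on any compact subinterval of $I'$ into $\psi^\pm$ and use extremality. For the converse, partition $I'$ finely. On each piece, match the total increment of $\phi$ by a convex combination of $\psi^-$ and $\psi^+$. Glue the pieces and let the mesh tend to zero.

By (16), the definitions agree a.e. on overlaps. So $u_j^\pm$ is defined a.e. on $U_j$. Put $u_0^\pm=\pm\frac12$.

Lines of slope $\pm\frac12$ are fixed by $S$. Comparing $\psi^\pm$ with them at points of differentiability, using (S1), gives $j\le1-2|u_j^\pm|$ a.e.

By (15) and (16), for a.e. $x$ the functions $j\mapsto\pm u_j^\pm(x)$ are concave and nonincreasing on the rationals of $[0,A(x))$. Keep only these rational values, and extend them continuously to real $j$. Define
$$H(x,u)=\sup\{j\in[0,A(x)):u_j^-(x)\le u\le u_j^+(x)\},\qquad|u|\le\tfrac12 .$$
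On a Borel null set containing the exceptional points, and where $A=0$, set $H=A(x)(1-4u^2)$ instead.

Then $H(x,\cdot)$ is concave, has maximum $A(x)$, and satisfies $0\le H\le1-2|u|$. It is therefore 2-Lipschitz. So $F(x,\rho)=H(x,\frac12-\rho)$ is admissible, and the roots of $H=j$ are $u_j^\pm$ for a.e. $x\in U_j$. Property (S4a) follows from (16), by approximating $j$ from below by rationals.

**Step 4: property (S4b).** Let $h(\cdot,t)=S_t\phi$ and $h^\epsilon(x,t)=\epsilon^{-1}\int_0^\epsilon h(x,t+r)\,dr$. Concavity gives $S_sh^\epsilon(\cdot,t)\ge h^\epsilon(\cdot,t+s)$. The derivative $h^\epsilon_t$ is continuous and at most $A$.

If $j$ is rational and $0<j<h^\epsilon_t(x,t)$, it follows that $h^\epsilon(\cdot,t)$ grows at rate at least $j$ near $x$. By (16), $h_t^\epsilon\le H(x,h_x^\epsilon)$ a.e. Letting $\epsilon\to0$ gives $h_t\le H(x,h_x)$ a.e.

Now suppose $\phi'\ge u_j^+$ a.e. on $I\subset U_j$. Let $\psi'=u_j^+$ and $g=h-\psi-jt$. Let $-\beta(x)$ be the right derivative of $H(x,\cdot)$ at $u_j^+(x)$. Concavity gives $A-j\le\beta\le2$ and
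$$g_t+\beta(x)\,g_x\le0\quad\text{a.e.}$$
Since $A$ is lower semicontinuous, the coordinate $\xi=\int dx/\beta$ is locally bi-Lipschitz on $I$. In this coordinate $g_t+g_\xi\le0$.

Thus, if $[x-2t,x+2t]\subset I$, then $g(x,t)\le g(y,0)$ for some $y\in[x-2t,x]$. As $g(\cdot,0)$ is nondecreasing, $g(x,t)\le g(x,0)$. This says that $\phi$ grows at rate at most $j$ on $I$. The case $\phi'\le u_j^-$ is symmetric.

Proposition 5.1, applied along the subsequence, completes the proof. ∎
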